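\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ws}{w^{\sharp}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{Posted Prices for Quality Disclosure and Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A platform sells quality disclosure to a producer who privately knows her cost of disclosing, and it evaluates every policy by the worst equilibrium. Besides publishing menus, it can send private payoff-irrelevant messages and pay rebates of vanishing expected cost. We compute the revenue guarantee of every menu profile by an explicit recursion. One communication scheme attains this guarantee for all menus, and it keeps better producers less informed. If costs are regular in the sense of Myerson, a single posted price per quality level is optimal, so robustness does not require price dispersion. Information rents and the rents that secure coordination do not add up: when costs are not too dispersed, the platform earns as much as if it observed them. We prove the optimality of posted prices, with a formula for the guarantee, also for every binary-action contracting problem with increasing externalities and independent, additive, regular private values.
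\end{abstract}

\section{Introduction}

A platform that sells quality disclosure earns the most when consumers read silence as bad news. Whether they do depends on the equilibrium. If consumers expect little disclosure, silence is harmless and few producers pay. Gan and Li (2025) show how a platform can rule this out. It offers a continuum of disclosure probabilities at rising marginal prices, so that cheap early units make silence costly enough to sell the later ones. The prescription is a familiar one. From Segal (2003) and Winter (2004) to Halac, Lipnowski, and Rappoport (2025), a principal who fears bad equilibria sets different prices for identical things.

However, this solution assumes that the platform knows what disclosure is worth to the producer, and it makes no use of the platform's control over what market participants know. The literature on unique implementation has studied these two issues separately. Halac, Lipnowski, and Rappoport (2025) allow hidden values with commonly known offers. Halac, Lipnowski, and Rappoport (2021, 2022) and Morris, Oyama, and Takahashi (2022, 2024) design information for agents who have none of their own. To our knowledge, the problem of a principal who must both screen and coordinate, and who can design information, has been open.

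This paper solves that problem for a principal who publishes her price list. Which prices should she set? Must she pay one rent to screen and another to coordinate? Does hidden information lead a disclosure platform to suppress evidence?

We add two elements to the model of Gan and Li. The producer has a private cost of disclosure. The platform can accompany its menus with a \emph{campaign}: correlated private messages to the producer and the consumer, together with rebates whose expected cost tends to zero. The consumer's message says nothing about quality.

Our main result, Theorem \ref{main}, has two parts. The first computes the guarantee of an arbitrary menu profile under arbitrary cost distributions. Without a campaign, each unit of disclosure must be worth buying at the outside option that prevails when its turn comes. A campaign hides the turn, so the unit only has to be worth buying on average. The lowest outside option that the platform can secure is found by an equal-area rule, applied once for each quality level. The optimal campaign tells each producer type everything that better types could know about the market, and more. This ordering is the cheapest one. It also removes the main technical obstacle, which is that disclosure by a low type makes silence look better.

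The second part shows that posted prices are optimal when costs are regular. Since campaigns can spread rents across turns but cannot concentrate them, the platform ranks distributions of producer rents as a risk-averse producer would. We show that, under regularity, every risk-averse producer prefers the lowest posted price that raises a given revenue to any random price that raises the same revenue.

The result changes how one should count rents. Information rents are dispersed across producers, and this dispersion can do the work of price dispersion. If costs are small enough and less dispersed than the marginal prices of Gan and Li, hidden information costs the platform nothing and every efficient product is disclosed (Proposition \ref{free}). With binary quality and single-peaked inverse demand, the platform pays the larger of the two rents, not their sum (Proposition \ref{binary}).

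We close with two extensions. First, secret menus do not beat posted prices among policies that make undisclosed products worthless (Proposition \ref{secret}). Second, the optimality of posted prices is not special to disclosure. Theorem \ref{general} proves it for arbitrary increasing externalities among any number of agents or groups, with no symmetry or potential. We leave open how much can be gained in general from secret menus that make the market outcome itself random.

\emph{Outline.} Section \ref{model} describes the model, Section \ref{prelim} simplifies it, and Section \ref{example} works through an example. Section \ref{optimal} contains the main result, its implications, and the steps of its proof. Section \ref{extensions} has the extensions. Proofs are in the appendices.

\paragraph{Literature Review}
The closest paper is Gan and Li (2025). We keep their disclosure technology, and we use their equivalence between menus and random prices and their idea of bounding revenue along a path. Their revenue formula is the zero-cost case of Proposition \ref{free}. Ali, Haghpanah, Lin, and Siegel (2022) and Haghpanah, Lin, and Siegel (2026) study revenue guarantees from selling tests, and Lizzeri (1999) lets a certifier pool qualities. Disclosure costs go back to Jovanovic (1982) and Verrecchia (1983).

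We also contribute to contracting with externalities under adversarial selection, surveyed by Halac (2025). Price dispersion is optimal in Segal (2003), Winter (2004), Bernstein and Winter (2012), and Gan and Li (2026). With hidden values, Halac, Lipnowski, and Rappoport (2025) obtain a posted price together with dispersed discounts. They allow values that are not additive in the private type and the externality, which Theorem \ref{general} does not cover. Without hidden values, it is known that uncertainty about rank can replace discrimination (Halac, Lipnowski, and Rappoport, 2021; see also Heijmans, 2023). Our feasibility conditions extend the sequential obedience of Morris, Oyama, and Takahashi (2024) to a designer who does not know payoffs. Her messages must then serve all cost levels at once.

Finally, our campaigns use contagion from rare events, as in Rubinstein (1989), Carlsson and van Damme (1993), Kajii and Morris (1997), and Morris (2000). For a single population, selection by an equal-area or potential rule is known in global games (Frankel, Morris, and Pauzner, 2003) and in coding theory (Yedla, Jian, Nguyen, and Pfister, 2014). The summation identity in the proof of Lemma \ref{campaign} adapts their argument. S\'akovics and Steiner (2012) and Chan (2021) design subsidies and prices under a given selection of this kind. We optimize over all information structures. Moreover, the disclosure game with several qualities is not supermodular, and our argument does not rely on a potential for it.

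\section{Model}\label{model}

A producer (she) sells to a consumer (he) at his posterior mean, provided it covers her production cost. We measure values net of that cost. The producer has type $k\in\{0,1,\dots,K\}$ with probability $\mu^k>0$, and net values satisfy
\[\theta^1>\dots>\theta^K>0\geq\theta^0,\qquad v_0:=\sum_{k=0}^K\mu^k\theta^k>0.\]
Type $0$ pools the inefficient products, which gain nothing from disclosure and stay off the platform. From now on, $k$ ranges over $1,\dots,K$.

\paragraph{Information and disclosure} The type is hard evidence, seen by the producer and the platform. If it is disclosed, the producer bears a cost $\kappa\geq0$ that only she knows. Given $k$, the cost has distribution function $G_k$ and quantile function $G_k^{-1}$. We call $G_k$ \emph{regular} if $1/G_k$ is convex, where $1/0=\infty$. With a positive density $g_k$, this is Myerson's (1981) condition that $\kappa+G_k(\kappa)/g_k(\kappa)$ be nondecreasing. Every log-concave distribution function is regular, including a point mass.

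The platform publishes a menu profile $M=(M^k)_k$. Each $M^k\subset[0,1]\times\mathbb{R}_+$ is a compact set of plans $(q,p)$ containing $(0,0)$, where $q$ is a disclosure probability and $p$ a price. A \emph{posted price} is a menu $\{(0,0),(1,p)\}$.

The platform also commits to a \emph{campaign}. It draws a message $z$ for the consumer, independently of $(k,\kappa)$. It draws a message $s$ for the producer from a distribution that depends only on $(k,z)$. Both message sets are finite. The producer receives a rebate $b=b(k,s)\geq0$ per unit of disclosure probability. The campaign's \emph{budget} is $\sum_k\mu^k\E[b\mid k]$. A sequence of campaigns is \emph{vanishing} if its budgets tend to zero.

One may think of $z$ as a local market and of $s$ as a set of markets in which the producer may end up selling. A rare large rebate is then a promotion in a few markets.

\paragraph{Timing and payoffs} The producer sees $(k,\kappa,s)$ and privately picks a plan. The consumer sees $z$ and, if disclosure occurs, the type. If he expects disclosure probabilities $q=(q^k)_k$, an undisclosed product earns the \emph{skepticism value}
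\[w^N(q)=\max\left\{0,\ \frac{v_0-\sum_k\mu^kq^k\theta^k}{1-\sum_k\mu^kq^k}\right\}.\]

\paragraph{Disclosure equilibria} A possibly mixed strategy determines the probability $q^k(z)$ that type $k$ discloses given $z$. It is an equilibrium if the producer only uses plans $(q,p)$ that maximize
\[q(\theta^k-\kappa+b)+(1-q)\E[w^N(q(z))\mid k,s]-p.\]
Equilibria exist (Appendix \ref{process}). The platform earns $p-bq$.

\paragraph{Robust objectives}
\begin{definition}
The \emph{revenue guarantee} of $M$ is
\[R(M)=\lim_{\varepsilon\downarrow0}\ \sup_{\text{campaigns with budget}\,\leq\,\varepsilon}\ \inf_{\text{equilibria}}\E[p-bq].\]
Let $R^*=\sup_MR(M)$. A profile is \emph{robustly optimal} if $R(M)=R^*$.
\end{definition}

\section{Preliminary Analysis}\label{prelim}

\subsection{Simplifying Disclosure Equilibria}

View disclosure probability as a continuum of \emph{units} $u\in[0,1]$. The price of unit $u$ is the slope at $u$ of the menu's lower convex envelope, or $+\infty$ if $u$ exceeds every probability on offer. Let $\tilde p\geq0$ be the price of a uniformly drawn unit, and call $r=\theta^k-\kappa-\tilde p$ its \emph{reservation value}. Payoffs are linear in the plan, so optimality means that a unit is
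\begin{equation}\label{buy}
\text{bought if }r+b>\E[w^N(q(z))\mid k,s],\ \text{ and not bought if the reverse strict inequality holds.}
\end{equation}
Revenue is the expectation of $\tilde p-b$ over the units bought. Define demand and revenue at outside value $w$ by
\[D_k(w)=\Pr(r\geq w\mid k),\qquad R_k(w)=\E[\tilde p\,\one\{r\geq w\}\mid k].\]
Both are nonincreasing, left-continuous, and zero for $w>\theta^k$.

The function $w^N$ is not monotone, because disclosure by a below-average type raises it. We therefore also use the function $\uw$ defined by
\begin{equation}\label{lower}
\uw(q)\leq w\iff w\geq0\ \text{ and }\ \sum_k\mu^k(\theta^k-w)^+q^k\geq v_0-w.
\end{equation}
The difference between the two sides of the last inequality increases in $w$ at rate at least $\mu^0$. Hence $\uw$ is well defined, continuous, and nonincreasing, with $\uw(0)=v_0$. Dropping the positive part in (\ref{lower}) gives $w^N$, so $\uw\leq w^N$.

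\subsection{Benchmark Without Hidden Information}

Suppose $\kappa=0$ and there is no campaign. Let $w^N_k(u)=w^N(1,\dots,1,u,0,\dots,0)$, with $u$ in position $k$, and let
\[P_k(u)=\theta^k-w^N_k(u).\]
Theorem 1 of Gan and Li (2025) states that it is optimal to charge type $k$ the nondecreasing marginal price $P_k(u)$ for unit $u$. The guarantee is $R^{GL}=\sum_k\mu^k\int_0^1P_k$.

\section{A Binary-Type Example}\label{example}

Let $\theta^1=1$ and $\theta^0=0$ be equally likely, and let $\kappa$ be uniform on $[0,1/4]$. Then $P_1(u)=1/(2-u)$. We report revenue per high-type producer.

A platform that could pick the equilibrium would sell to everyone at price $3/4$, leaving an information rent of $1/8$. But at any posted price above $1/2$ there is an equilibrium in which nobody buys. In the benchmark without costs, eliminating bad equilibria requires a rent of $1-\int_0^1P_1=1-\ln2\approx0.307$.

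\paragraph{Main insight} Arrange many markets on a circle, tell the producer only roughly where her market is, and subsidize disclosure on a short arc. If disclosure fails elsewhere, there is a transition zone in which it falls from $1$ to some $v<1$. Each cost quantile in $[v,1]$ is indifferent somewhere in this zone. Averaged over these quantiles, the indifferent producer regards the disclosure rate in her market as uniform on $[v,1]$. So, informally, a transition zone at posted price $p$ requires
\[\int_v^1\left[P_1(u)-u/4-p\right]du=0.\]
The integrand is increasing, so this is impossible for every $v$ once $p<\ln2-1/8$. Disclosure then spreads around the circle.

\paragraph{Optimal price} Proposition \ref{free} confirms that the posted price $\ln2-1/8\approx0.568$ is robustly optimal. The expected cost is $1/8$, so the producer's rent is still $1-\ln2$. Her information rent is part of it. Both the messages and the rebates are cheap, but they matter: without a campaign, the best guarantee over all menus is strictly lower (Appendix \ref{proof-example}).

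\section{Robustly Optimal Pricing}\label{optimal}

\subsection{Main Result}

We first describe the skepticism values that a menu profile can secure.

\begin{definition}
A value $w^*\geq0$ is \emph{reachable} under $M$ if there are nonincreasing, right-continuous functions $x_k:[w^*,\infty)\to[0,1]$ such that
\begin{align}
\sum_k\mu^k(\theta^k-w)^+x_k(w)&\geq v_0-w&&\text{for all }w\geq w^*,\label{bayes}\\
\int_{w^*}^ax_k(w)\,dw&\leq\int_{w^*}^aD_k(w)\,dw&&\text{for all }k\text{ and }a\geq w^*.\label{rent}
\end{align}
\end{definition}

Here $x_k(w)$ is the disclosure obtained from type $k$ while the skepticism value is still above $w$. Condition (\ref{bayes}) says that this disclosure pushes the value down to $w$. Without a campaign one would need $x_k\leq D_k$ pointwise. Condition (\ref{rent}) asks for this only after integration.

Next we define \emph{nested ironing}. Set $\omega_{K+1}=\uw$. For $k=K,\dots,1$ and $q^{<k}=(q^1,\dots,q^{k-1})$, define
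\begin{align}
\nu_k(w\mid q^{<k})&=\min\{u\in[0,1]:\omega_{k+1}(q^{<k},u)\leq w\}\qquad\text{for }w\geq\omega_{k+1}(q^{<k},1),\notag\\
\omega_k(q^{<k})&=\min\Big\{w\geq\omega_{k+1}(q^{<k},1):\int_w^a\big[D_k-\nu_k(\cdot\mid q^{<k})\big]\geq0\text{ for all }a\geq w\Big\}.\label{iron}
\end{align}
The minima exist (Appendix \ref{proof-ironing}). The function $\nu_k$ is the disclosure needed from type $k$ when better types are held fixed and worse types respond. Equation (\ref{iron}) compares the area under it with the area under demand. The recursion ends in a number, $\ws(M):=\omega_1$.

Finally, we define a \emph{hierarchical campaign}. Fix $\eta_1\in(0,\theta^1]$, put $\eta_{k+1}=\mu^0\eta_k/6$, and take integers $N\geq2v_0/\eta_K$ and $L\geq18KN\theta^1/\eta_K$.
\begin{itemize}
\item The consumer sees $z=(z_1,\dots,z_K)$, whose coordinates are independent and uniform on the integers modulo $L$.
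\item Type $k$ sees $z_1,\dots,z_{k-1}$ and a signal that is uniform on $\{z_k,\dots,z_k+N-1\}$.
\item Her rebate is $\eta_k+\theta^1$ if the signal lies in $\{1,\dots,2N-1\}$, and $\eta_k$ otherwise.
\end{itemize}
The budget is at most $2\eta_1$. The campaign depends neither on the menus nor on the cost distributions.

\begin{theorem}\label{main}
(i) For all cost distributions and every menu profile $M$, the lowest reachable value is $\ws(M)$, and
\[R(M)=\sum_k\mu^kR_k\big(\ws(M)\big).\]
Hierarchical campaigns attain this guarantee as $\eta_1\to0$.

(ii) Suppose every $G_k$ is regular. Then every menu profile can be replaced by posted prices without raising $\ws$ or lowering the guarantee. Some profile of posted prices $p=(p^k)_k$ is robustly optimal, and
\[R^*=\max_{p\in\mathbb{R}^K_+}\ \sum_k\mu^k\,p^k\,G_k\big(\theta^k-p^k-\ws(p)\big).\]
\end{theorem}

Thus the joint choice of menus and an information structure reduces to the choice of $K$ numbers.

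\subsection{Implications}

\paragraph{When Hidden Information Is Free} Let $U$ be uniform on $[0,1]$. The next result does not need regularity.

\begin{proposition}\label{free}
Suppose that for each $k$ there is $p^k\geq0$ such that $p^k+\kappa$ is a mean-preserving contraction of $P_k(U)$. Then the posted prices $p^k$ are robustly optimal, and
\[R^*=R^{GL}-\sum_k\mu^k\E[\kappa\mid k].\]
Under a hierarchical campaign, all efficient types disclose with probability one in every equilibrium. The platform could not guarantee more even if it observed $\kappa$ and secretly made the menu depend on $(\kappa,s)$.
\end{proposition}

With $\kappa=0$ the hypothesis always holds. The platform then earns $R^{GL}$ by keeping only the full-disclosure plan of each Gan--Li menu. If $\theta^0=0$, each $P_k$ is strictly increasing, and the hypothesis holds for all cost distributions supported on a small enough interval $[0,\bar\kappa]$. In that range, the conclusion that the platform withholds no efficient product survives adverse selection.

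\paragraph{The Larger of Two Rents} Let $K=1$. When the high type discloses with probability $q$, define her gain from disclosure, her information rent, and the rent needed for coordination by
\[\Sigma(q)=qP_1(q)-\int_0^qG_1^{-1},\quad I(q)=qG_1^{-1}(q)-\int_0^qG_1^{-1},\quad C(q)=qP_1(q)-\int_0^qP_1.\]

\begin{proposition}\label{binary}
If $K=1$, $G_1$ is regular, and the inverse demand $P_1-G_1^{-1}$ is quasiconcave, then
\[R^*=\mu^1\sup_{0<q<1}\big[\Sigma(q)-\max\{I(q),C(q)\}\big].\]
\end{proposition}

So when the information rent is the larger one, it is strategic uncertainty that costs nothing.

\subsection{Sketch of Proof}

The proof of Theorem \ref{main} has four steps, each supported by a lemma.

\subsubsection{An Upper Bound for All Campaigns}

We run iterated elimination with $\uw$ in place of $w^N$. This bounds disclosure in some equilibrium of the true game. The outcome of the process is random, but running independent campaigns side by side turns anything achieved with nonvanishing probability into a near certainty. It is therefore enough to study deterministic limits. Recording the skepticism value at which each unit is bought then yields (\ref{bayes}) and (\ref{rent}).

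\begin{lemma}\label{upper}
For every $M$ there is a reachable $w^*$ with $R(M)\leq\sum_k\mu^kR_k(w^*)$. Moreover, every vanishing sequence has equilibria along which $(w^*-\uw(q(z)))^+\to0$ in probability.
\end{lemma}

\subsubsection{Nested Ironing}

In (\ref{bayes}), a better type has a comparative advantage at high values of $w$. An exchange argument then shows that she should be the one who is most uncertain about her turn.

\begin{lemma}\label{ironing}
Every reachable value is at least $\ws(M)$.
\end{lemma}

\subsubsection{Hierarchical Campaigns}

A low type can undo the platform's work by disclosing in a market where silence is well regarded. In a hierarchical campaign she knows how much all better types disclose in her market, so she almost never does this. We can then apply an equal-area argument to one type at a time.

\begin{lemma}\label{campaign}
In every equilibrium under a hierarchical campaign, $\uw(q(z))\leq\ws(M)$ for all $z$, and every unit with $r\geq\ws(M)$ is bought.
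\end{lemma}

\subsubsection{From Menus to Posted Prices}

The right side of (\ref{rent}) is the expected rent capped at $a-w^*$. A single posted price raises it for every cap at once.

\begin{lemma}\label{posted}
Let $G$ be regular, $V\in\mathbb{R}$, and $\tilde p$ a random price in $[0,\infty]$. There is $p^*\in[0,V^+]$ such that
\begin{gather*}
p^*G(V-p^*)=\E[\tilde p\,G(V-\tilde p)],\qquad G(V-p^*)\geq\E[G(V-\tilde p)],\\
\int_0^aG(V-p^*-t)\,dt\geq\E\int_0^aG(V-\tilde p-t)\,dt\quad\text{for all }a\geq0.
\end{gather*}
\end{lemma}

\section{Extensions}\label{extensions}

\subsection{Secret Menus}

Suppose the menu itself may depend on the message $s$, as in Halac, Lipnowski, and Rappoport (2021). Say that a vanishing sequence of such policies makes the platform a \emph{gatekeeper} if the largest equilibrium value of $\E[w^N(q(z))]$ tends to zero.

\begin{proposition}\label{secret}
Let every $G_k$ be regular. If a vanishing sequence with secret menus makes the platform a gatekeeper, then the limit superior of its worst-case revenue is at most $R(p)$ for some posted prices $p$ with $\ws(p)=0$.
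\end{proposition}

\subsection{General Externalities}\label{sec-general}

Now let $k=1,\dots,K$ index groups of agents with weights $\mu^k>0$. An agent in group $k$ gains
\[\theta^k-\kappa-w^k(q)\]
from participating, before payments. Here $q\in[0,1]^K$ lists the participation rates, $\theta^k>0$ is arbitrary, and $w^k\geq0$ is continuous and nonincreasing. Costs are private and independent. Menus, campaigns, and guarantees are as before. Messages are independent across agents given $z$, and equilibrium is defined by (\ref{buy}) with $w^k$ in place of $w^N$.

This covers network goods and multi-sided markets. It also covers finitely many agents with arbitrary increasing externalities, as in the binary-action model of Segal (2003). In that case each group is one agent and $w^k$ is multilinear in $q^{-k}$. Any joint distribution of messages is allowed, since $z$ can be the message profile.

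A \emph{chain} to $q$ is a finite sequence $0=y_0\leq y_1\leq\dots\leq y_T=q$. Its \emph{profile} assigns the value $w^k(y_t)$ to each unit $u\in(y^k_t,y^k_{t+1}]$ of group $k$. Let $\mathcal{W}(q)$ be the closed convex hull of these profiles in $\prod_kL^1(0,q^k)$.

\begin{theorem}\label{general}
Let every $G_k$ be regular. Then every menu profile can be replaced by posted prices without lowering the guarantee. Moreover, $R^*$ is the supremum of $\sum_k\mu^kp^kq^k$ over $p\geq0$, $q\in[0,1]^K$, and $f\in\mathcal{W}(q)$ subject to
\begin{equation}\label{tail}
\int_v^{q^k}\big[\theta^k-G_k^{-1}(u)-f_k(u)-p^k\big]\,du\geq0\qquad\text{for all $k$ and }v\in[0,q^k].
\end{equation}
\end{theorem}

The principal draws a random order of entry and computes each unit's expected willingness to pay at its turn. She then charges each group the lowest average of these values over a final segment of its units.

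Regularity cannot be dropped, for a reason unrelated to multiplicity. If one group's participation is very valuable to another up to some level, the principal wants to sell exactly that quantity. As in Myerson (1981), two prices then beat one wherever revenue is strictly convex in quantity. We also note that the campaigns behind Theorem \ref{general} need far more messages than hierarchical ones.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}\small
\item Ali, S. N., N. Haghpanah, X. Lin, and R. Siegel (2022). How to sell hard information. \emph{Quarterly Journal of Economics} 137, 619--678.
\item Bernstein, S., and E. Winter (2012). Contracting with heterogeneous externalities. \emph{American Economic Journal: Microeconomics} 4(2), 50--76.
\item Carlsson, H., and E. van Damme (1993). Global games and equilibrium selection. \emph{Econometrica} 61, 989--1018.
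\item Chan, L. T. (2021). Divide and conquer in two-sided markets: A potential-game approach. \emph{RAND Journal of Economics} 52, 839--858.
\item Frankel, D., S. Morris, and A. Pauzner (2003). Equilibrium selection in global games with strategic complementarities. \emph{Journal of Economic Theory} 108, 1--44.
\item Gan, T., and H. Li (2025). Robust pricing for quality disclosure. arXiv:2404.06019.
\item Gan, T., and H. Li (2026). Robust contracting with career concerns. arXiv:2507.22852.
\item Haghpanah, N., X. Lin, and R. Siegel (2026). Selling evidence bit by bit. arXiv:2610.30563.
\item Halac, M. (2025). Contracting for coordination. \emph{Journal of the European Economic Association} 23, 815--844.
\item Halac, M., E. Lipnowski, and D. Rappoport (2021). Rank uncertainty in organizations. \emph{American Economic Review} 111, 757--786.
\item Halac, M., E. Lipnowski, and D. Rappoport (2022). Addressing strategic uncertainty with incentives and information. \emph{AEA Papers and Proceedings} 112, 431--437.
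\item Halac, M., E. Lipnowski, and D. Rappoport (2025). Pricing for coordination. Working paper.
\item Heijmans, R. J. R. K. (2023). Unraveling coordination problems. arXiv:2307.08557.
\item Jakobsen, S. K., T. B. S{\o}rensen, and V. Conitzer (2016). Timeability of extensive-form games. \emph{Proceedings of ITCS}; arXiv:1502.03430.
\item Jovanovic, B. (1982). Truthful disclosure of information. \emph{Bell Journal of Economics} 13, 36--44.
\item Kajii, A., and S. Morris (1997). The robustness of equilibria to incomplete information. \emph{Econometrica} 65, 1283--1309.
\item Kellerer, H. G. (1972). Markov-Komposition und eine Anwendung auf Martingale. \emph{Mathematische Annalen} 198, 99--122.
\item Lizzeri, A. (1999). Information revelation and certification intermediaries. \emph{RAND Journal of Economics} 30, 214--231.
\item Morris, S. (2000). Contagion. \emph{Review of Economic Studies} 67, 57--78.
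\item Morris, S., D. Oyama, and S. Takahashi (2022). On the joint design of information and transfers. Working paper.
\item Morris, S., D. Oyama, and S. Takahashi (2024). Implementation via information design in binary-action supermodular games. \emph{Econometrica} 92, 775--813.
\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\item Rubinstein, A. (1989). The electronic mail game. \emph{American Economic Review} 79, 385--391.
\item S\'akovics, J., and J. Steiner (2012). Who matters in coordination problems? \emph{American Economic Review} 102, 3439--3461.
\item Segal, I. (2003). Coordination and discrimination in contracting with externalities: Divide and conquer? \emph{Journal of Economic Theory} 113, 147--181.
\item Verrecchia, R. (1983). Discretionary disclosure. \emph{Journal of Accounting and Economics} 5, 179--194.
\item Winter, E. (2004). Incentives and discrimination. \emph{American Economic Review} 94, 764--773.
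\item Yedla, A., Y.-Y. Jian, P. Nguyen, and H. Pfister (2014). A simple proof of Maxwell saturation for coupled scalar recursions. \emph{IEEE Transactions on Information Theory} 60, 6943--6965.
\end{list}

\appendix

\section{Proof of the Main Result}

\subsection{The Elimination Process}\label{process}

This subsection serves both theorems. Type $k$ has a continuous outside value $w^k\geq0$, and $\uw^k\leq w^k$ is continuous and nonincreasing. In the main model, $w^k=w^N$ and $\uw^k=\uw$. In Section \ref{sec-general}, $\uw^k=w^k$.

Fix a campaign. Starting from $q_0=0$, define
\[A_t=\big\{r+b>\E[\uw^k(q_t(z))\mid k,s]\big\},\qquad q^k_{t+1}(z)=\Pr(A_t\mid k,z).\]
By induction, $A_t$ and $q_t$ increase. Their limits satisfy
\[A=\big\{r+b>\E[\uw^k(q_\infty(z))\mid k,s]\big\},\qquad q^k_\infty(z)=\Pr(A\mid k,z).\]
Let $\tau$ be the first $t$ at which $A_t$ occurs. Set $W=\uw^k(q_\tau(z))$ on $A$ and $W=0$ elsewhere. Facts \ref{f1}--\ref{f3} use only that $r$ and $z$ are independent given $(k,s)$. They therefore also hold when menus depend on $(\kappa,s)$.

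\begin{fact}\label{f1}
Run the process with rebates $b+\varepsilon$, where $\varepsilon>0$. Then the campaign with rebates $b$ has an equilibrium in which only units in $A$ are bought. In particular, $q\leq q_\infty$ in this equilibrium.
\end{fact}
\begin{proof}
If $q(z)\leq q_\infty(z)$ for all $z$, then $w^k(q(z))\geq\uw^k(q_\infty(z))$. So every best response to $q$ buys only units in $A$. The best-response correspondence thus maps $\prod_z[0,q_\infty(z)]$ into itself. It has nonempty convex values and a closed graph, and Kakutani's theorem applies.
\end{proof}

\begin{fact}\label{f2}
On $A$ we have $\E[W\mid k,s,r]<r+b$.
\end{fact}
\begin{proof}
The time $\tau$ is a function of $(k,s,r)$. On $\{\tau=t\}$, the claim is the definition of $A_t$.
\end{proof}

\begin{fact}\label{f3}
In the main model, if $w>\uw(q_\infty(z))$, then
\[\sum_k\mu^k(\theta^k-w)^+\Pr(W>w\mid k,z)\geq v_0-w.\]
\end{fact}
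\begin{proof}
We may assume $w<v_0$. Choose $t$ with $\uw(q_{t+1}(z))\leq w<\uw(q_t(z))$. Given $z$, we have $W>w$ on $A_t$, so $\Pr(W>w\mid k,z)\geq q^k_{t+1}(z)$. Apply (\ref{lower}).
\end{proof}

\begin{fact}\label{f4}
For each $M$ there is $q^*\in[0,1]^K$ with the following properties.
\begin{enumerate}
\item[(a)] Along every vanishing sequence, $(q_\infty-q^*)^+\to0$ in probability.
\item[(b)] Along some vanishing sequence, $q_\infty\to q^*$ in probability.
\item[(c)] $q^{*k}\leq D_k(\uw^k(q^*))$ for all $k$, and $R(M)\leq\sum_k\mu^kR_k(\uw^k(q^*))$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $q^{*k}$ be the supremum of the numbers $u$ for which $\limsup\Pr(q^k_\infty\geq u)>0$ along some vanishing sequence. This gives (a).

For (b), define the product of finitely many campaigns by drawing their messages $(z^i,s^i)$ independently given $k$ and adding their rebates. Let $q_{t,i}$ and $A_{t,i}$ denote the process of factor $i$. We claim that $q_t(z)\geq q_{t,i}(z^i)$ for all $t$. Suppose this holds at $t$. The other messages say nothing about $z^i$ given $(k,s^i)$, so $A_t\supseteq A_{t,i}$. This gives the claim at $t+1$.

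Now fix $\delta>0$. There is $\gamma>0$ such that, for each $k$, campaigns with arbitrarily small budgets achieve $\Pr(q^k_\infty\geq q^{*k}-\delta)\geq\gamma$. Take the product of $m$ copies of each of these $K$ campaigns. In it, all $K$ inequalities hold with probability at least $1-K(1-\gamma)^m$. We may choose $m$ large and then the budgets small. Letting $\delta\to0$ and using (a) proves (b).

For (c), define
\begin{equation}\label{error}
e=b+\E\big[(\uw^k(q^*)-\uw^k(q_\infty(z)))^+\mid k,s\big].
\end{equation}
By (a), $\E[e\mid k]\to0$ along every vanishing sequence. On $A$ we have $r>\uw^k(q^*)-e$. So for each $\delta>0$,
\[\Pr(A\mid k)\leq D_k(\uw^k(q^*)-\delta)+\Pr(e>\delta\mid k).\]
With (b) and the left-continuity of $D_k$, this proves the first inequality.

For the second, take any vanishing sequence, raise its rebates by $\varepsilon_n\downarrow0$, and use the equilibria of Fact \ref{f1}. A bought unit has $\tilde p-b\leq\theta^k$. Revenue is therefore at most
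\[\sum_k\mu^k\big[R_k(\uw^k(q^*)-\delta)+\theta^k\Pr(e>\delta\mid k)\big].\]
Pass to the limit along the sequence and then let $\delta\downarrow0$.
\end{proof}

\subsection{Proof of Lemma \ref{upper}}

Let $w^*=\uw(q^*)$. By Facts \ref{f1} and \ref{f4}, it remains only to show that $w^*$ is reachable. Along the sequence of Fact \ref{f4}(b), put $x_k^n(w)=\Pr(W>w\mid k)$. For $w^*<w<v_0$, Fact \ref{f3} gives
\begin{equation}\label{approx1}
\sum_k\mu^k(\theta^k-w)^+x^n_k(w)\geq(v_0-w)\Pr\big(\uw(q_\infty)<w\big)\longrightarrow v_0-w.
\end{equation}
On $A$ we have $(W-w^*)^+\leq W-w^*+(w^*-\uw(q_\infty))^+$. Off $A$ the left side is zero. So Fact \ref{f2} gives $\E[(W-w^*)^+\mid k,s,r]\leq(r-w^*)^++e$, with $e$ as in (\ref{error}). By Jensen's inequality,
\begin{equation}\label{approx2}
\begin{aligned}
\int_{w^*}^ax^n_k&=\E\big[\min\{(W-w^*)^+,a-w^*\}\mid k\big]\\
&\leq\E\big[\min\{(r-w^*)^+,a-w^*\}\mid k\big]+\E[e\mid k]=\int_{w^*}^aD_k+o(1).
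\end{aligned}
\end{equation}
By Helly's theorem, a subsequence of $x^n$ converges pointwise. The right-continuous version of the limit satisfies (\ref{bayes}) and (\ref{rent}).\qed

\subsection{Proof of Lemma \ref{ironing}}\label{proof-ironing}

\emph{Step 1: properties of the recursion.} For $\delta\in\mathbb{R}^K$, let $\omega_k^\delta$ be defined with each $D_j$ replaced by $D_j^\delta(w)=D_j(w-\delta_j)$. We show by downward induction that $\omega_k^\delta$ is well defined, lies in $[0,v_0]$, is nonincreasing in $q^{<k}$, and is lower semicontinuous in $(q^{<k},\delta)$. This is clear for $k=K+1$.

Assume it for $k+1$. Lower semicontinuity ensures that the minimum defining $\nu_k$ exists. The set in (\ref{iron}) is closed. It contains $v_0$, because $\nu_k=0$ on $[v_0,\infty)$. It grows with $q^{<k}$, because $\omega_{k+1}$ and $\nu_k$ fall.

For semicontinuity, let $(q_n^{<k},\delta_n)\to(q^{<k},\delta)$ with $\omega_k^{\delta_n}(q_n^{<k})\to w$. Then $w\geq\omega^\delta_{k+1}(q^{<k},1)$. For $t>w$, every limit point $u$ of $\nu_k^{\delta_n}(t\mid q_n^{<k})$ satisfies $\omega^\delta_{k+1}(q^{<k},u)\leq t$, so $u\geq\nu_k^\delta(t\mid q^{<k})$. By Fatou's lemma, $w$ belongs to the set in (\ref{iron}) for $(q^{<k},\delta)$, as required.

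\emph{Step 2: discretization.} Let $w^*<v_0$ be reachable through $x$; larger values are covered by Step 1. Take all shifts equal to some $\delta>0$. By Step 1, it suffices to show $\omega_1^\delta\leq w^*$.

Use the grid $g_i=w^*+i\delta$ for $0\leq i\leq I$, where $g_I\geq v_0$. Consider profiles of nonincreasing functions into $[0,1]$ that are constant on each $[g_i,g_{i+1})$, vanish from $g_I$ on, and satisfy (\ref{bayes}) and (\ref{rent}) with $D^\delta$ in place of $D$. They form a compact set $\mathcal X$.

This set contains the profile with value $x_k(g_i)$ on $[g_i,g_{i+1})$. Indeed, that profile is at least $x$ below $g_I$, which gives (\ref{bayes}). On the first cell it is at most $D_k(w^*)\leq D_k^\delta(w)$, and afterwards it is at most $x_k(w-\delta)$. This gives (\ref{rent}).

Now let $x$ denote an element of $\mathcal X$ that lexicographically minimizes $(J_1,\dots,J_K)$, where $J_k=\int_{w^*}^{g_I}\int_{w^*}^ax_k(w)\,dw\,da$. Say that type $j$ is \emph{self-financing} at a grid point $g$ if $\int_g^a(D_j^\delta-x_j)\geq0$ for all $a\geq g$. All types are self-financing at $w^*$.

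\emph{Step 3: if $x_k$ jumps at $g>w^*$, every $j>k$ is self-financing at $g$.} Suppose $j$ is not. Let $\sigma(a)=\int_{w^*}^a(D^\delta_j-x_j)\geq0$. Then $\sigma(g)>0$ and $x_j(g)>0$. Also $g<\theta^j$, since otherwise setting $x_j=0$ on $[g,\infty)$ would preserve feasibility and lower $J_j$.

Let $g^+$ be the first jump of $x_j$ after $g$. Let $g^-$ be its last jump before $g$, or $w^*$ if there is none. In both cases $x_j<1$ on $[g^-,g)$; in the second case this follows from $\sigma(g)>0$. Define
\[h=\frac{\one_{[g^-,g)}}{g-g^-}-\frac{\one_{[g,g^+)}}{g^+-g},\qquad\beta=\frac{\mu^j(\theta^j-g)}{\mu^k(\theta^k-g)}>0.\]
The function $H(a)=\int_{w^*}^ah$ is a tent on $[g^-,g^+]$ with peak $1$ at $g$. Replace $x_j$ by $x_j+\gamma h$ and $x_k$ by $x_k-\gamma\beta h$, with $\gamma>0$ small. The new profile lies in $\mathcal X$ for three reasons.
\begin{itemize}
\item Each perturbation steps up only where the original function jumps down. So both functions remain nonincreasing, and they stay in $[0,1]$.
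\item The left side of (\ref{bayes}) changes by $\gamma h(w)[\mu^j(\theta^j-w)^+-\beta\mu^k(\theta^k-w)^+]$. The ratio $(\theta^j-w)^+/(\theta^k-w)$ is nonincreasing for $w<\theta^k$. So the bracket is nonnegative below $g$ and nonpositive above it, and the change is nonnegative.
\item Condition (\ref{rent}) is relaxed for $k$. For $j$, the function $\sigma$ is nonnegative and concave on each of $[g^-,g]$ and $[g,g^+]$. Hence $\sigma\geq\sigma(g)H\geq\gamma H$.
\end{itemize}
The change lowers $J_k$ and leaves $J_1,\dots,J_{k-1}$ unchanged, a contradiction.

\emph{Step 4: if all $j\geq k$ are self-financing at $g$, then $\omega_k^\delta(x_{<k}(g))\leq g$.} For $k=K+1$ this is (\ref{bayes}). Assume it for $k+1$, and take $w\geq g$. Let $g'$ be the last jump of $x_k$ in $(g,w]$, or $g$ if there is none. All $j>k$ are self-financing at $g'$, by Step 3 or by hypothesis. Therefore
\[\omega^\delta_{k+1}\big(x_{<k}(g),x_k(w)\big)\leq\omega^\delta_{k+1}\big(x_{<k}(g'),x_k(g')\big)\leq g'\leq w.\]
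So $g\geq\omega^\delta_{k+1}(x_{<k}(g),1)$ and $\nu^\delta_k(w\mid x_{<k}(g))\leq x_k(w)$ for all $w\geq g$. Since $k$ is self-financing at $g$, the point $g$ lies in the set in (\ref{iron}). This completes the induction. The case $k=1$, $g=w^*$ gives $\omega_1^\delta\leq w^*$.\qed

\subsection{Proof of Lemma \ref{campaign}}

Fix an equilibrium. The probability $q^k(z)$ depends only on $z_{\leq k}=(z_1,\dots,z_k)$. Call $z_k$ \emph{ordinary} if none of its $N$ possible signals carries the large rebate. Fewer than $3N$ values are not ordinary.

\emph{Step 1: low types do little harm.} Suppose that $\uw(q(z))\leq\theta^k$ and that $z_j$ is ordinary for all $j>k$. We claim that $w^N(q(z))\leq\uw(q(z))+\eta_k/6$.

Let $m_j$ be the mean net value of undisclosed products when types $1,\dots,j$ disclose as in $q(z)$ and no other type discloses. Let $\ell\geq k$ be the largest index with $\theta^\ell\geq\uw(q(z))$. By (\ref{lower}), $m_\ell\leq\uw(q(z))$. For $j>\ell$,
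\[m_j-m_{j-1}=\frac{\mu^jq^j(z)\,(m_{j-1}-\theta^j)}{1-\sum_{i=1}^j\mu^iq^i(z)}.\]
If $m_{j-1}\leq\theta^j+\eta_j$, this is at most $\mu^j\eta_j/\mu^0$. If $m_{j-1}>\theta^j+\eta_j$, disclosure by types $j,\dots,K$ can only raise the mean. Then $w^N>\theta^j+\eta_j$ at every message with the same $z_{<j}$. Type $j$ knows $z_{<j}$ and has rebate $\eta_j$, so $q^j(z)=0$ and $m_j=m_{j-1}$. Summing over $j>\ell$ gives $m_K\leq\uw(q(z))+\eta_{k+1}/\mu^0$, which is the claim.

The probability that some $z_j$ with $j>k$ is not ordinary is at most $3KN/L\leq\eta_K/(6\theta^1)$, and always $w^N\leq\theta^1$. Hence, if $\uw(q(z))\leq\theta^k$ for all $z$ with a given $z_{<k}$, then for this $z_{<k}$ and every $z_k$,
\begin{equation}\label{harm}
\E[w^N(q(z))\mid z_{\leq k}]\leq\E[\uw(q(z))\mid z_{\leq k}]+\eta_k/3.
\end{equation}

\emph{Step 2: $\omega_{k+1}(q^{\leq k}(z))\leq\omega_k(q^{<k}(z))$ for all $k$ and $z$.} We use downward induction on $k$. Fix $z_{<k}$, and write $w^*=\omega_k(q^{<k})$ and $\nu=\nu_k(\cdot\mid q^{<k})$. For an integer $i\geq1$, let $u_i$ be type $k$'s disclosure probability when $z_k=i\bmod L$, and let $y_i=\omega_{k+1}(q^{<k},u_i)$. We must show $y_i\leq w^*$. By the induction hypothesis, $\uw(q(z))\leq y_i$ whenever $z_k=i\bmod L$.

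First, $y_i\leq w^*$ whenever $u_i\geq D_k(w)$ for all $w>w^*$. Otherwise $\nu>u_i\geq D_k$ on $(w^*,y_i)$, contrary to (\ref{iron}). This settles the case $w^*\geq\theta^k$. It also shows that $y_i\leq w^*$ for $i\leq N$, because there every signal carries the large rebate and $u_i\geq D_k(0)$.

Now let $w^*<\theta^k$. By (\ref{iron}), $\uw(q^{<k},1,\dots,1)\leq w^*<\theta^k$. Condition (\ref{lower}) at $w=\theta^k$ does not involve $q^k,\dots,q^K$. So $\uw(q(z))\leq\theta^k$ for all $z$ with this $z_{<k}$, and (\ref{harm}) applies.

Let $\hat y_i=\max\{w^*,y_1,\dots,y_i\}$ and $\Delta_i=\hat y_i-\hat y_{i-1}$. The sequence $\hat y_i$ equals $w^*$ for $i\leq N$ and is eventually constant at some $a\leq v_0$. For $s\geq N$ put $\bar y_s=\frac1N\sum_{i=s-N+1}^s\hat y_i$. For $s>N$,
\[\bar y_s-\bar y_{s-1}=\frac1N\sum_{i=s-N+1}^s\Delta_i\leq\frac{v_0}{N}\leq\frac{\eta_k}{2}.\]
By (\ref{harm}), a producer with signal $s\bmod L$ expects a skepticism value of at most $\bar y_s+\eta_k/3<\bar y_{s-1}+\eta_k$. She therefore discloses with probability at least $D_k(\bar y_{s-1})$.

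If $\Delta_i>0$, then $i>N$ and $y_i=\hat y_i$, so $u_i<\nu(w)$ for all $w\in[\hat y_{i-1},\hat y_i)$. If $a>w^*$, it follows that
\begin{align*}
\int_{w^*}^a\nu>\sum_{i>N}\Delta_iu_i&\geq\sum_{i>N}\frac{\Delta_i}{N}\sum_{s=i}^{i+N-1}D_k(\bar y_{s-1})\\
&=\sum_{s>N}(\bar y_s-\bar y_{s-1})D_k(\bar y_{s-1})\geq\int_{w^*}^aD_k.
\end{align*}
The last step holds because $D_k$ is nonincreasing and $\bar y_s$ rises from $w^*$ to $a$. This contradicts (\ref{iron}), so $a=w^*$.

\emph{Step 3.} Chaining the inequalities of Step 2 gives $\uw(q(z))\leq\ws$ for all $z$. If type $k$ has a unit with $r\geq\ws$, then $\theta^k\geq\ws$ and (\ref{harm}) applies. She expects a skepticism value of at most $\ws+\eta_k/3<r+b$, so she buys the unit.\qed

\subsection{Proof of Lemma \ref{posted}}

Write $Q(p)=G(V-p)$, $\rho(p)=pQ(p)$, and $S_a(p)=\int_p^{p+a}Q$, all zero at $p=\infty$. If $\rho$ vanishes on $[0,\infty)$, take $p^*=0$.

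Otherwise let $\bar p\in(0,V]$ be the smallest maximizer of $\rho$, which exists by upper semicontinuity. The function $\phi=1/Q$ is convex and nondecreasing. It is finite and continuous on $[0,\bar p]$, hence absolutely continuous there. Let $\phi'$ be its right derivative and $\psi(p)=\phi(p)-p\phi'(p)$. Then $\psi$ is nonincreasing on $[0,\bar p)$, and $\rho'=\psi/\phi^2$. Since $\bar p$ is the smallest maximizer, $\psi>0$ on $[0,\bar p)$. So $\rho$ has an increasing inverse $\pi:[0,\rho(\bar p)]\to[0,\bar p]$.

Almost everywhere on $[0,\bar p]$,
\[-\frac{Q'}{\rho'}=\frac{\phi'}{\psi},\qquad-\frac{S_a'}{\rho'}=\frac1{\psi(p)}\left(\frac1{\phi(p)}+\frac1{\phi(p+a)-\phi(p)}\right)^{-1}.\]
By convexity, $\phi'$ and $\phi(p+a)-\phi(p)\in[0,\infty]$ are nondecreasing. Both ratios are therefore nondecreasing, so $Q\circ\pi$ and $S_a\circ\pi$ are concave.

Set $p^*=\pi(\E\rho(\tilde p))$, which gives the revenue equality. Every $p\in[0,\infty]$ satisfies $\pi(\rho(p))\leq p$, and $S_a$ is nonincreasing. By Jensen's inequality,
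\[\E S_a(\tilde p)\leq\E S_a\big(\pi(\rho(\tilde p))\big)\leq S_a(p^*).\]
The same argument applies to $Q$.\qed

\subsection{Proof of Theorem \ref{main}}

(i) Let $w^*$ be given by Lemma \ref{upper}. Lemma \ref{ironing} gives $\ws\leq w^*$. Applying Lemma \ref{campaign} and the last part of Lemma \ref{upper} to hierarchical campaigns with $\eta_1\to0$ gives $w^*\leq\ws$. So $\ws$ is the lowest reachable value, and $R(M)\leq\sum_k\mu^kR_k(\ws)$. Prices are nonnegative, so by Lemma \ref{campaign} every equilibrium under a hierarchical campaign yields at least $\sum_k\mu^kR_k(\ws)-2\eta_1$.

(ii) Apply Lemma \ref{posted} to each type with $V=\theta^k-\ws(M)$. The resulting prices $p$ preserve $R_k(\ws(M))$ and relax (\ref{rent}) at $w^*=\ws(M)$. Hence $\ws(p)\leq\ws(M)$ and $R(p)\geq R(M)$.

Under posted prices, $D_k$ is the zero-price demand shifted by $-p^k$. By Step 1 of Appendix \ref{proof-ironing}, $\ws(p)$ is lower semicontinuous. So $R(p)=\sum_k\mu^kp^kG_k(\theta^k-p^k-\ws(p))$ is upper semicontinuous. All prices above $\theta^k$ are equivalent, so the maximum is attained.\qed

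\section{Remaining Proofs}

\subsection{Proof of Proposition \ref{free}}

For $w\geq0$, let $x^*_k(w)$ be the length of $\{u:w^N_k(u)>w\}$. For $w<v_0$, the vector $x^*(w)$ fills the types from the best down until the mean of undisclosed products equals $w$. It satisfies (\ref{bayes}) with equality. Since the weights $(\theta^k-w)^+$ decrease in $k$, it minimizes $\sum_k\mu^kx_k$ subject to (\ref{bayes}). For $w\geq v_0$ it is zero.

\emph{Attainment.} Under the prices $p^k$, the reservation value $r$ is a mean-preserving contraction of $w_k^N(U)$. Hence $r\geq0$ almost surely, and
\[\int_0^aD_k=\E\min\{r,a\}\geq\E\min\{w^N_k(U),a\}=\int_0^ax_k^*.\]
So $\ws=0$. By Lemma \ref{campaign} all units are bought, and the guarantee is $\sum_k\mu^kp^k=R^{GL}-\sum_k\mu^k\E[\kappa\mid k]$.

\emph{Upper bound.} Allow menus to depend on $(\kappa,s)$, and use the equilibrium of Fact \ref{f1} with $\varepsilon$ tending to zero. By Fact \ref{f2}, revenue is at most
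\[\E[\tilde p\,\one_A]\leq\E[(\theta^k-\kappa-W)\one_A]+o(1).\]
Fix $z$ and write $q=q_\infty(z)$. Since $\kappa$ is independent of $z$, we have $\E[\kappa\one_A\mid k,z]\geq\int_0^{q^k}G_k^{-1}$. Next, for $w\geq0$ other than $\uw(q)$,
\[\sum_k\mu^k\Pr(W>w\mid k,z)\geq\sum_k\mu^k\min\{q^k,x_k^*(w)\}.\]
For $w<\uw(q)$ the left side equals $\sum_k\mu^kq^k$. For $w>\uw(q)$ the inequality follows from Fact \ref{f3} and the minimality of $x^*(w)$. Integrating over $w$ gives $\E[W\one_A\mid z]\geq\sum_k\mu^k\int_0^{q^k}w_k^N$.

Revenue is thus at most $\sum_k\mu^k\max_v\int_0^v(P_k-G_k^{-1})+o(1)$. The hypothesis implies $\int_v^1(P_k-G_k^{-1})\geq(1-v)p^k\geq0$ for all $v$. So the maximum is attained at $v=1$ and equals $p^k$.\qed

\subsection{The Example Without a Campaign}\label{proof-example}

Take any menu. Let $q$ be its smallest equilibrium disclosure probability, and let $F^{-1}$ be the quantile function of $\tilde p+\kappa$. For $u<q$ we have $\Pr(\tilde p+\kappa<P_1(u))>u$. Otherwise this nondecreasing function of $u$ would have a fixed point below $q$, which would be an equilibrium. So $F^{-1}\leq P_1$ on $(0,q)$, and revenue per high type is at most $\int_0^q[F^{-1}(u)-u/4]\,du$.

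If a sequence of menus approached $\ln2-1/8$, then $q\to1$ and $F^{-1}\to P_1$ in measure. A weak limit of the prices would be a random variable $\tilde p$, independent of $\kappa$, such that $\tilde p+\kappa$ is distributed as $P_1(U)$. Then $\tilde p\geq1/2$, so on $[1/2,3/4]$ the sum has the nondecreasing density $4\Pr(\tilde p\leq t)$. But $P_1(U)$ has density $1/t^2$, a contradiction.\qed

\subsection{Proof of Proposition \ref{secret}}

Pass to a subsequence along which worst-case revenue tends to its limit superior. Run the process with rebates raised by $\varepsilon_n\downarrow0$. The equilibria of Fact \ref{f1} satisfy $\uw(q_\infty)\leq w^N(q)$, so $\uw(q_\infty)\to0$ in probability. Hence (\ref{approx1}) and (\ref{approx2}) hold with $w^*=0$, where $D_k$ is demand in the $n$th policy averaged over messages.

Let $\hat p=(\tilde p-b)^+\leq\tilde p$. It is independent of $\kappa$ given $k$, and revenue is at most $\sum_k\mu^k\E[\hat p\,G_k(\theta^k-\hat p)\mid k]$. Apply Lemma \ref{posted} to $\hat p$ with $V=\theta^k$. This gives prices $p_n^k\in[0,\theta^k]$ such that revenue is at most $\sum_k\mu^kp_n^kG_k(\theta^k-p_n^k)$ and
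\[\int_0^ax_k^n\leq\int_0^aG_k(\theta^k-p^k_n-t)\,dt+o(1).\]
Along a further subsequence, $p_n\to p$ and $x^n$ converges. So $0$ is reachable under $p$. By upper semicontinuity, the limit of revenue is at most $\sum_k\mu^kp^kG_k(\theta^k-p^k)=R(p)$.\qed

\subsection{Proof of Theorem \ref{general}}

We use two tools. The first is a known theorem, stated at the beginning of Section 4 of the arXiv version of Jakobsen, S{\o}rensen, and Conitzer (2016).

\begin{fact}\label{dates}
For every $n$ and $\gamma>0$ there are bounded random integers $X_1<\dots<X_n$ such that any two subsequences of equal length have laws within $\gamma$ in total variation.
\end{fact}

The second is a finite form of the monotone martingale couplings of Kellerer (1972).

\begin{fact}\label{kernel}
Let $a,c\in\mathbb{R}^m$ be nonincreasing, with $\sum_{i\geq j}a_i\leq\sum_{i\geq j}c_i$ for all $j$. There is a random nondecreasing map $\iota$ from $\{1,\dots,m\}$ to itself such that $\sum_j\Pr(\iota(j)=i)=1$ for all $i$ and $\E a_{\iota(j)}\leq c_j$ for all $j$.
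\end{fact}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Raise $a_1$ so that the two totals agree. Let $\iota_\lambda$ be the identity with probability $1-\lambda$ and a uniformly random constant map otherwise. The vector $a^\lambda_j=\E a_{\iota_\lambda(j)}$ is nonincreasing, and at $\lambda=1$ its tail sums are at least those of $c$. Take the first $\lambda$ at which the tail sums agree at some $j\geq2$. The pair $(a^\lambda,c)$ then satisfies the hypothesis on each of $\{1,\dots,j-1\}$ and $\{j,\dots,m\}$. Let $\iota'$ combine the two maps given by induction, independently of $\iota_\lambda$, and put $\iota=\iota_\lambda\circ\iota'$.
\end{proof}

The theorem follows from the next two parts.

\medskip\noindent\emph{Part 1: for every $M$, some $(p,d,f)$ satisfies (\ref{tail}) with $q=d$, and $R(M)\leq\sum_k\mu^kp^kd^k$.}

Take $q^*$ from Fact \ref{f4} and put $w_*^k=w^k(q^*)$. Let $p^k$ be given by Lemma \ref{posted} with $V=\theta^k-w^k_*$, and let $d^k=G_k(\theta^k-w_*^k-p^k)$. By Fact \ref{f4}(c) and the lemma, $q^*\leq d$ and $R(M)\leq\sum_k\mu^kp^kd^k$.

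Along the sequence of Fact \ref{f4}(b), choose $T$ for each campaign so that $q_T\to q^*$ in probability. Put $W'=w^k(q_{\min\{\tau,T\}}(z))$ for every unit. By Fact \ref{f2},
\[\E[W'\mid k,s,r]\leq\max\{r,w_*^k\}+b+\E\big[|w^k(q_T)-w^k_*|\ \big|\ k,s\big].\]
The last two terms vanish in expectation.

Write $r=r_k(U)$, with $r_k$ nonincreasing and $U$ uniform and independent of $(z,s)$. Given $(k,z)$, the nonincreasing rearrangement of $W'$ is the profile $g_k^z$ of the chain $q_0(z),\dots,q_T(z),(1,\dots,1)$. The event $\{U>v\}$ has probability $1-v$ given $z$. Therefore
\[\E\int_v^1g_k^z\leq\E[W'\one\{U>v\}\mid k]\leq\int_v^1\max\{r_k(u),w^k_*\}\,du+o(1).\]
The last inequality of Lemma \ref{posted} says that $\max\{r,w_*^k\}$ rises in the increasing concave order when the menu is replaced by $p^k$. So its integral over the lowest quantiles rises too. For $v\leq d^k$ we obtain
\[\E\int_v^1g^z_k\leq\int_v^{d^k}\big[\theta^k-G_k^{-1}(u)-p^k\big]du+(1-d^k)w_*^k+o(1).\]
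Since $g_k^z\geq w^k(q_T(z))$, we also have $\E\int_{d^k}^1g_k^z\geq(1-d^k)w^k_*-o(1)$. Subtract this from the previous display.

Let $f^z$ be the profile of the chain $q_0(z)\wedge d,\dots,q_T(z)\wedge d,d$. Because $(q_T-d)^+\to0$ in probability and $w^k$ is uniformly continuous, $\sup_{u\leq d^k}|f^z_k(u)-g_k^z(u)|\to0$ in probability. Hence $\E f^z\in\mathcal W(d)$ satisfies (\ref{tail}) up to $o(1)$. These functions are monotone and uniformly bounded, so a subsequence converges in $L^1$. The limit $f\in\mathcal W(d)$ satisfies (\ref{tail}).

\medskip\noindent\emph{Part 2: if $(p,q,f)$ satisfies (\ref{tail}), then $R(p)\geq\sum_k\mu^kp^kq^k$.}

Groups with $q^k=0$ receive no message and no rebate. For the others, let $r_k(u)=\theta^k-G_k^{-1}(u)-p^k$ on $(0,q^k)$. This function is nonincreasing, and it is nonnegative by (\ref{tail}). It is continuous, because a regular distribution function has no flat part at a level in $(0,1)$. So it is uniformly continuous.

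Fix $\eta>0$ and split each $(0,q^k]$ into $m$ equal blocks. Take $m$ so large that $r_k$ varies by at most $\eta$ on a block, and $w^k$ changes by at most $\eta$ when every argument changes by at most $1/m$. Let $\bar r_j$ be the average of $r_k$ on block $j$, omitting the index $k$. Choose a finite lottery over chains to $q$, all of the same length $T$, whose mean profile has block averages $\bar f_i$ within $\eta$ of those of $f_k$. By (\ref{tail}), Fact \ref{kernel} applies to $a=\bar f$ and $c=\bar r+\eta$. This gives a random map $\iota$ for each group.

\emph{The campaign.} Order the pairs $(t,j)$, for $0\leq t<T$ and $1\leq j\leq m$, lexicographically. Give them increasing random dates $X(t,j)$ from Fact \ref{dates}. The state $z$ consists of these dates and an independently drawn chain. Let $t_k(i)$ be the step $t$ with $y_t^k<iq^k/m\leq y^k_{t+1}$.

For each agent, the principal secretly draws an independent copy of $\iota$ and sends
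\[s=(s_1,\dots,s_m),\qquad s_j=X\big(t_k(\iota(j)),j\big).\]
Put $Y_j=w^k(y_{t_k(\iota(j))})$. A profile is nonincreasing, so its value at the right end of a block is at most its average there. Hence $\E Y_j\leq\E\bar f_{\iota(j)}\leq\bar r_j+\eta$.

Since $t_k\circ\iota$ is nondecreasing, $s$ is a subsequence of the dates. Its law given the chain and $\iota$ is therefore within $\gamma$ of its unconditional law. It follows that $\E\big|\E[Y_j\mid s]-\E Y_j\big|\leq2\gamma\max w^k$. Set
\[b(k,s)=4\eta+\sum_j\big|\E[Y_j\mid s]-\E Y_j\big|.\]
For small $\gamma$, the budget is at most $5\eta\sum_k\mu^k$.

\emph{Participation.} We show that in every equilibrium an agent participates if her cost quantile lies in some block $j$. The proof is by induction on the date $s_j$. Suppose the claim holds for all groups, messages, and blocks with earlier dates.

Consider any $z$ and $\iota$ consistent with her message, and let $t=t_k(\iota(j))$. Every pair with a step below $t$ has an earlier date. By the first property in Fact \ref{kernel}, the probability given $z$ that an agent in group $l$ has a block with such a step is
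\[\frac{q^l}{m}\,\#\{i:t_l(i)<t\}\geq y_t^l-\frac1m.\]
These agents participate, so $w^k(q(z))\leq Y_j+\eta$. Her expected outside value is thus at most
\[\E[Y_j\mid s]+\eta\leq\bar r_j+2\eta+(b-4\eta)\leq r+b-\eta,\]
and she participates. Revenue is at least $\sum_k\mu^k(p^kq^k-5\eta)$. Let $\eta\to0$.\qed

\subsection{Proof of Proposition \ref{binary}}

When $K=1$, the function $w^N$ is nonincreasing, so Theorem \ref{general} applies with $w^1=w^N$. Every chain profile is at least $w^N$, and fine chains approximate $w^N$. With $\Pi=P_1-G_1^{-1}$, constraint (\ref{tail}) therefore reduces to $\int_v^q(\Pi-p)\geq0$ for all $v\leq q$.

This requires $p\leq\Pi(q)$ and $pq\leq\int_0^q\Pi$. Conversely, if both hold, quasiconcavity implies that $\{u\leq q:\Pi(u)\geq p\}$ is an interval ending at $q$, so all the integrals are nonnegative. The largest value of $pq$ is thus $\min\{q\Pi(q),\int_0^q\Pi\}$ whenever this is nonnegative. Finally, $q\Pi(q)=\Sigma(q)-I(q)$ and $\int_0^q\Pi=\Sigma(q)-C(q)$. The endpoints $q=0$ and $q=1$ are obtained as limits.\qed

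\end{document}
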